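# Non-Oblivious Open Addressing Made Simple

Claude

*Autonomous unpublished manuscript*

## Abstract

An *open-addressed* hash table keeps its keys in an array and keeps nothing else. Bender, Kuszmaul, and Zhou proved that such a table can be completely full and still be fast. Their table:

- occupies exactly $n$ slots whenever it holds $n$ keys;
- answers queries in $O(1)$ worst-case time, and performs updates in $O(1)$ time with high probability;
- needs only $O(1)$ hash functions of $O(1)$-wise independence.

We give a simpler proof of this theorem. Like the original, it encodes a random-access memory by swapping pairs of keys. However, a write to our memory is a fixed sequence of four relinkings, with no sampling or buffering, and resizing is handled by periodically rebuilding one index. The only data structure we import is an ordinary linear-space dictionary.

## 1 Introduction

An open-addressed hash table has no room for pointers or counters. Whatever it needs to remember must be expressed by the positions of its keys. The basic question about such tables is how much they must slow down as they fill up.

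For the classical schemes the slowdown is real. At load factor $1-1/x$, linear probing needs $\Theta(x^2)$ expected time per insertion [Knu63]. If queries are *oblivious*, meaning that each key has a fixed probe sequence, the best possible time per operation is $\Theta(\log\log x)$ [BKZ24]. *Non-oblivious* queries, which choose their probes adaptively, have long been known to avoid any slowdown in a static table [FNSS92, FN93]. Bender, Kuszmaul, and Zhou extended this to dynamic tables with a construction called *partner hashing*.

**Theorem 1.1** ([BKZ25, Theorem 5.1]). *For every constant $c$ there is a constant $\kappa$ such that, given two $\kappa$-wise independent hash functions, there is an open-addressed hash table with the following guarantees. Whenever it holds $n$ keys, it occupies exactly $n$ slots. Each query takes $O(1)$ time in the worst case. Each insertion or deletion takes $O(1)$ time with probability $1-O(n^{-c})$.*

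Partner hashing swaps pairs of keys in order to encode a RAM of $\Theta(n\log n)$ bits, and keeps its metadata in that RAM. Most of its machinery serves to make writes fast with high probability, to resize the table, and to compress the metadata.

**A simpler form of partner hashing.** This paper proves Theorem 1.1 in full, without using any lemma of [BKZ25]. We keep the swapping idea and replace those three pieces of machinery.

- **Writes.** In [BKZ25], a write finds an unused partner by random sampling. The high-probability bound then requires a second, sparse RAM, a queue of buffered writes, and an analysis of the queue's length. We arrange the partners in stacks and mark the top of each stack with one more swap. A write never has to search.
- **Resizing.** In [BKZ25], the array is divided into subtables of three kinds, keys are transferred between them, and four migration tasks run in the background. We use one layout for the whole array and one background task, which builds a fresh index.
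- **Metadata.** In [BKZ25], positions are stored in the space-efficient retrieval structure of [DMPP06]. We use a plain array of short entries, with an ordinary dictionary for the exceptions.

Section 3 builds a full, resizable table that has a small external RAM. Section 4 moves that RAM into the order of the keys.

### 1.1 Other related work

Storing information in the order of keys is the subject of *implicit data structures* [MS80]. Its use for constant-time search goes back to [FNSS92, FN93]. More recently, Farach-Colton, Krapivin, and Kuszmaul [FKK26] used related swaps to obtain an oblivious table with constant expected time at load factor 1, for insertions only and at fixed capacity.

Several ideas below come directly from [BKZ25]:

- logical and physical layouts that differ by swaps;
- reading a randomly shifted value from the hash of a key;
- keeping the position map inside the RAM that it supports, and applying the moves of an update as one batch;
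- assigning slots to hash values cyclically, with lists of surplus keys.

Our epochs are the global rebuilding technique of Overmars and van Leeuwen [OvL81]. Passing exceptional entries to a larger dictionary is a standard device, used for example in [MPP05, DMPP06].

## 2 Preliminaries

**Open addressing.** We write $[a]=\{0,\dots,a-1\}$, and logarithms are binary. Keys come from a universe $U=[u]$ and fit in a machine word. We assume no upper bound on $u$ in terms of $n$.

Between operations, the state is an array $A[0..n-1]$ containing each current key exactly once. An operation is told $n$, can evaluate the hash functions in constant time, and has $O(1)$ words of working space that are lost when it ends. The operation sequence is fixed in advance and starts from an empty table. We may assume that it inserts only absent keys and deletes only present ones, since a query can check this.

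As in [BKZ25], updates may toss coins, and with small probability they may draw new hash functions and rebuild the table. (Remark 4.3 discusses removing the coins.) Our hash functions $h,r:U\to[2^\ell]$ are drawn independently, and each is $\kappa$-wise independent. Here $\ell=O(\log u)$ is large enough that $2^\ell$ exceeds every modulus used below.

**Supporting high-probability guarantees.** Fix an integer $c\ge2$. We will build a table in which every operation takes $O(1)$ worst-case time, but an update may *fail*, meaning that it stops and leaves the array unchanged. Call such a table *reliable* if, in every fixed sequence, each update is the first to fail with probability at most $n^{-c}/4$. Here $n$ is the size after the update, or $1$ if that size is zero.

**Lemma 2.1.** *To prove Theorem 1.1, it suffices to construct a reliable open-addressed table that holds $n$ keys in $n$ slots.*

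*Proof.* When an update fails, perform it by scanning the array, and then rebuild. To rebuild, draw new hash functions and insert $A[0],A[1],\dots$ in place into a growing prefix, starting over after any failure. Each attempt succeeds with probability at least $1-\sum_n n^{-2}/4\ge 1/2$.

To handle arbitrarily long sequences, we also rebuild voluntarily after update $t$ with probability $\rho_t$, defined as $n^{-c}$ rounded up to a power of two. Let $q_t$ be the probability of any rebuild at update $t$, and let $q_0=\rho_0=1$.

A rebuild at time $j$ starts a fresh run, conditioned on an event of probability at least $1/2$. That run therefore first fails at time $t$ with probability at most $\rho_t/2$. Summing over the time $j$ of the previous rebuild gives
$$q_t\le \rho_t+\frac{\rho_t}{2}\sum_{j<t}q_j\prod_{j<i<t}(1-\rho_i).$$
The sum $\sum_{j<t}\rho_j\prod_{j<i<t}(1-\rho_i)$ telescopes to $1$. By induction, $q_t\le2\rho_t=O(n^{-c})$. ∎

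From now on, *with high probability* means with probability $1-O(n^{-c-1})$. We choose a small constant $\varepsilon$, then a large multiple of four $\kappa$, and then a large size threshold $n_0$. The constants hidden in probability bounds do not depend on $n_0$.

**Standard tools.** We import two results.

**Theorem 2.2** ([DM90]; see [Kus22, Section 3] for a short construction). *For all constants $c$ and $C$, there is a dictionary for up to $K$ key-value pairs of $C\log K$ bits each with the following guarantees. It occupies $O(K\log K)$ bits, including its random bits. Lookups are always correct and take $O(1)$ worst-case time. For any fixed sequence of at most $K^2$ updates, with probability $1-O(K^{-c-1})$, initialization takes $O(K)$ time and every update takes $O(1)$ time.*

The probability in [DM90] is stated in terms of the current size. Padding with dummy keys gives the form above.

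**Lemma 2.3** ([BR94]). *Let $X$ be a sum of $\kappa$-wise independent indicator variables, where $\kappa\ge4$ is an even constant and $\mathbb{E}X\ge1$. Then $\Pr[|X-\mathbb{E}X|\ge\lambda]=O\big((\mathbb{E}X/\lambda^2)^{\kappa/2}\big)$.*

We also need a routine moment bound for collisions.

**Lemma 2.4.** *Let $f:S\to[R]$ be $\kappa$-wise independent, with $|S|\le R$. Let $Z$ count the pairs of distinct elements that collide under $f$. Then*
$$\Pr\left[Z\ge \frac{|S|^2}{2R}+\lambda\right]=O\big((R/\lambda^2)^{\kappa/4}\big).$$

*Proof.* For a pair $e$, let $Y_e=\mathbf 1[e\text{ collides}]-1/R$. Put $j=\kappa/2$ and expand $\mathbb{E}(Z-\mathbb{E}Z)^j$ into terms $\mathbb{E}[Y_{e_1}\cdots Y_{e_j}]$. View $e_1,\dots,e_j$ as a multigraph with $v\le\kappa$ vertices and $p$ components. The hashes of its vertices are independent.

If some component is a single edge, the term is zero. Otherwise $p\le j/2$. The variables $Y_e$ on a spanning forest are independent, and always $|Y_e|\le1$ and $\mathbb{E}|Y_e|\le2/R$. So the term is at most $(2/R)^{v-p}=O(R^{j/2-v})$.

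There are $O(R^v)$ terms with $v$ vertices, so the moment is $O(R^{j/2})$. Markov's inequality completes the proof. ∎

## 3 A Warmup Data Structure: Load Factor 1 with a Small External RAM

We first obtain every guarantee of Theorem 1.1 except the absence of metadata.

**Theorem 3.1.** *There is a reliable table that holds $n$ keys in $n$ slots and uses at most two external RAMs at a time. Each RAM has $\frac1{200}\nu\log\nu$ bits, where $\nu=\Theta(n)$ is the size of the table when that RAM was allocated.*

In this section the array is called $L$, and only the hash function $h$ is used.

### 3.1 The layout and its index

Say that slot $s$ is *aligned modulo $M$* if $h(L[s])\equiv s\pmod M$. When $M\approx n^{1-\delta}$, a key in an aligned slot can be located from its hash and about $\delta\log n$ further bits. Our plan is to align all but the last $O(\varepsilon n)$ slots.

**Indexes.** Let $\varepsilon\le1/20$ be the reciprocal of an integer, and let $\delta=\varepsilon^2$. An *index* created when the table has $\nu$ keys has its own RAM and three parameters,
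$$M=\nu^{1-\delta},\qquad R=\nu/\varepsilon,\qquad F=\nu^{c+3},$$
each rounded up to a power of two. For this index, the *color* of a key $x$ is $h(x)\bmod M$, and its *fingerprint* is $h(x)\bmod F$.

The index has a *boundary* $b$ and maintains the following invariant.

> **Alignment.** Every slot below $b$ is aligned modulo $M$.

The keys in the remaining slots are its *spares*. The index stores:

- a map $\mathrm{pos}$ from the fingerprint of each key to its slot;
- for each color, a circular doubly linked list of the slots that hold spares of that color.

We write $\mathrm{pos}(x)$ for the result of looking up the fingerprint of $x$. It may be arbitrary if $x$ is absent. To *register* a slot is to enter it in $\mathrm{pos}$ and, if it holds a spare, in the appropriate list.

**Epochs.** An *epoch* that begins with $\nu$ keys lasts for $\lfloor\varepsilon\nu\rfloor$ updates. During the epoch, a complete *old* index serves the operations while Algorithm 1 builds a *new* one. When the epoch ends, the new index replaces the old.

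> **Algorithm 1: Building an index.** Initially $a=b=0$.
>
> 1. Zero the RAM, and initialize an empty map and empty lists.
> 2. While $a<n$, register slot $a$ and increment $a$. Then set $a=\infty$.
> 3. While $b<\lfloor(1-4\varepsilon)\nu\rfloor$:
>    - If slot $b$ is not aligned modulo $M$, swap its key with a spare of color $b\bmod M$.
>    - Remove slot $b$ from its list and increment $b$.

We allot line 1 a fixed number $O(\nu)$ of steps, and count each loop iteration as one step. Every update ends by running a fixed constant number of steps, enough to finish within the epoch. The $O(1)$ words of control state, including the epoch counter and the variables of the paused algorithm, are kept at the start of the old index's RAM. They are copied over when the epoch ends.

An index keeps exactly the existing slots below its cursor $a$ registered. Whenever we swap two keys, append a slot, or remove a slot, each index unregisters the affected slots below its cursor and then registers their new contents.

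An index lives for two epochs, and hence for at most $3\varepsilon\nu$ updates. Throughout its life,
$$(1-3\varepsilon)\nu\le n\le(1+3\varepsilon)\nu. \tag{1}$$
In particular, the last slot is never below a boundary. Also, the old and new moduli differ by a factor of at most two.

**Small tables.** With fewer than $n_0$ keys, we keep no index and scan the array. A deletion that leaves fewer than $n_0$ keys is also done by scanning. When an insertion brings the size to $n_0$, we align the first $\lfloor(1-4\varepsilon)n_0\rfloor$ slots by brute force, failing if some color has too few keys. We then run Algorithm 1 to completion to obtain the first old index. This takes constant time.

### 3.2 Key operations

> **Algorithm 2: Key operations.**
>
> **Query$(x)$.** Let $s=\mathrm{pos}(x)$ in the old index. Report that $x$ is present if and only if $s<n$ and $L[s]=x$.
>
> **Insert$(x)$.** Append $x$ to $L$.
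>
> **Delete$(x)$.** Take the two indexes in turn, larger modulus first. If $x$ lies below the boundary of the index, swap $x$ with one of its spares of the same color. Finally, swap $x$ with the last key and remove the last slot.

**Claim 3.2.** *Algorithms 1 and 2 preserve alignment for both indexes.*

*Proof.* An insertion changes no slot below a boundary.

For a deletion, number the indexes in the order they are taken, so that $M_2$ divides $M_1$. The first swap exchanges keys whose hashes agree modulo both $M_1$ and $M_2$, so it is harmless. Whether or not it occurs, $x$ is now in a slot $s\ge b_1$.

The second swap, if it occurs, exchanges keys whose hashes agree modulo $M_2$. Their slots $s$ and $t$ satisfy $b_1\le s<b_2\le t$, so this swap is also harmless. The final swap involves no slot below either boundary.

A swap in Algorithm 1 involves two slots that are at least $b_{\rm new}$, so it can matter only if $b_{\rm new}<b_{\rm old}$. In that case slot $b_{\rm new}$ is aligned modulo $M_{\rm old}$ but not modulo $M_{\rm new}$. Since both are powers of two, $M_{\rm old}$ divides $M_{\rm new}$. Both swapped keys therefore have hashes congruent to $b_{\rm new}$ modulo $M_{\rm old}$, and the old alignment is preserved. ∎

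### 3.3 Storing the index

Apart from $O(M)$ fields of $O(\log\nu)$ bits for list heads and control state, an index consists of three maps: $\mathrm{pos}$ and the list pointers $\mathrm{next}$ and $\mathrm{prev}$. Each sends integers $y<F$ to slots $s<2\nu$.

Let $\mu=M/2$, and call an entry $y\mapsto s$ *regular* if $s\equiv y\pmod\mu$. We represent each map by an array $T$ with $R$ entries and a dictionary $D$ from Theorem 2.2 with capacity $K=\lceil20\varepsilon\nu\rceil$.

- **Store $y\mapsto s$.** If the entry is regular and $T[y\bmod R]$ is empty, write $\lfloor s/\mu\rfloor$ there. Otherwise put the entry in $D$.
- **Look up $y$.** If $y$ is in $D$, return its value. Otherwise return $\mu\cdot T[y\bmod R]+(y\bmod\mu)$, reading an empty entry as $0$.
- **Erase a stored $y$.** If $y$ is in $D$, remove it. Otherwise empty $T[y\bmod R]$.

To change an entry, we erase it and store it again. Lookups of stored arguments are correct, and *they never examine $L$*.

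An entry of $T$ has $\delta\log\nu+O(1)$ bits. So for large $\nu$, the size of the index in bits is at most
$$3R\,(\delta\log\nu+O(1))+O(K\log K)+O(M\log\nu)\le C'\varepsilon\,\nu\log\nu,$$
where $C'$ depends only on $c$. We fix $\varepsilon$ so that $C'\varepsilon\le1/200$.

### 3.4 Putting the pieces together

*Proof of Theorem 3.1.* An update fails in any of four cases:

1. A required spare does not exist.
2. A key being registered has the same fingerprint as another key.
3. A dictionary exceeds its capacity.
4. A dictionary exceeds its time bound.

To detect case 2, before registering $x$ we check whether slot $\mathrm{pos}(x)$ exists and holds a different key with the same fingerprint. This catches every conflict with a registered key. The other cases are detected directly. In the absence of failure, all operations are correct and take $O(1)$ time.

Fix an update and one of its two indexes. The epochs are determined by the operation sequence alone. So is the set $S$ of keys that are present at some point in the life of this index, and $|S|\le2\nu$. We bound the probability that the first failure occurs here, case by case.

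*Case 1.* Spares are requested only when every slot is registered. The current key set is then one of two fixed sets, namely the set before or after the update. By (1), the number of keys of a given color has mean at least $(1-3\varepsilon)\nu/M$, and this mean is $\Theta(\nu^\delta)$.

By alignment, at most $(1-4\varepsilon)\nu/M+1$ keys of that color are needed below the boundary. Lemma 2.3 and a union bound over colors bound the probability of a shortage by $O(\nu^{1-\delta\kappa/2})$.

*Case 2.* Two keys of $S$ share a fingerprint with probability at most $|S|^2/F=O(\nu^{-c-1})$.

*Case 3.* Call a slot *bad* if it is not aligned modulo $\mu$. Whether our index is currently old or new, $\mu$ divides $M_{\rm old}$. Hence no bad slot lies below $b_{\rm old}$, and by (1) there are at most $7\varepsilon\nu_{\rm old}+1\le8\varepsilon\nu$ bad slots.

An irregular entry of $\mathrm{next}$ or $\mathrm{prev}$ joins two slots whose keys have the same color, so one of the two slots is bad. The arguments of these maps are less than $R$ and never collide in $T$. Each of their dictionaries therefore holds at most $16\varepsilon\nu+O(1)<K$ entries, where the $O(1)$ accounts for changes in progress.

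An irregular entry of $\mathrm{pos}$ points to a bad slot. A regular entry goes to $D$ only if its key collides with another key of $S$ under $h\bmod R$. By Lemma 2.4 with $\lambda=\varepsilon\nu$, there are at most $3\varepsilon\nu$ colliding pairs, except with probability $O(\nu^{-\kappa/4})$. This dictionary then holds at most $8\varepsilon\nu+6\varepsilon\nu+O(1)<K$ entries.

*Case 4.* Fix $h$. Since dictionaries answer correctly, the requests made to them do not depend on their coins. Each receives $O(\nu)\le K^2$ updates, so Theorem 2.2 applies.

For large $\kappa$, the total probability is $O(n^{-c-1})$. This is at most $n^{-c}/4$ for $n\ge n_0$, and smaller tables never fail. ∎

## 4 A Hash Table with No External Metadata

We now remove the external RAMs. By Lemma 2.1, the following theorem implies Theorem 1.1.

**Theorem 4.1.** *There is a reliable open-addressed table that holds $n$ keys in $n$ slots.*

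The array $L$ of Section 3 becomes the *logical layout*. We also maintain an involution $\sigma$ of $[n]$, and say that $s$ is *linked* to $\sigma(s)$. The only thing actually stored is the *physical layout*
$$A[s]=L[\sigma(s)].$$

We first describe updates as though $L$ and $\sigma$ were ordinary arrays. Section 4.2 shows how to carry them out on $A$.

The operation $\mathrm{Link}(s,t)$ turns the current $\sigma(s)$ and $\sigma(t)$ into fixed points, and then sets $\sigma(s)=t$ and $\sigma(t)=s$. An appended slot starts as a fixed point. Before removing the last slot, we call $\mathrm{Link}(n-1,n-1)$.

### 4.1 Encoding the RAM

An index created at size $\nu$ receives the *segment* of slots $[N,2N)$. Here $N=2^k$ is one of the two powers of two in $(\nu/16,\nu/4]$, namely the smaller one that the old index is not using. The two live segments are therefore disjoint.

Let $m=2^{\lfloor k/2\rfloor}$. Throughout the life of the index, its segment lies below $\nu/2\le b_{\rm old}$, and $m$ divides $M_{\rm old}$. So *every slot of the segment is aligned modulo $m$*.

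We give the slots of the segment three roles:

- *Cell* $i$, for $i\in[N/4]$, is slot $N+i$.
- *Marker* $v$, for $v\in[m]$, is slot $5N/4+v$.
- *Stack* $v$, for $v\in[m]$, consists of the $N/(2m)$ slots of $[3N/2,2N)$ that are congruent to $v$ modulo $m$, in increasing order.

Cell $i$ stores the value $w\in[m]$ by being *attached*, that is, linked, to a slot of stack $(w+r(i))\bmod m$. We maintain the following invariant.

> **Stack order.** In each stack, the slots used by attached cells form a prefix, and the next slot is linked to the stack's marker.

The cells hold $(N/4)\lfloor k/2\rfloor\ge(\frac1{128}-o(1))\,\nu\log\nu$ bits, which is enough for the index. A field of $O(\log\nu)$ bits spans $O(1)$ cells. The stored values are determined by $\sigma$ and $r$, so moving keys in $L$ does not affect them.

**Reads.** If cell $i$ is linked to slot $t$, then $A[N+i]=L[t]$, and the hash of this key is congruent to $t$ modulo $m$. The value of the cell is therefore
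$$\big(h(A[N+i])-r(i)\big)\bmod m. \tag{2}$$
It can be read from $A$ without any metadata.

**Writes.** To write $w$ into cell $i$, we call Detach$(i)$ and then Attach$(i,w)$.

> **Algorithm 3: Writing to a cell.**
>
> **Detach$(i)$.**
> 1. Let $t=\sigma(\text{cell }i)$, $v=t\bmod m$, and $t'=\sigma(\text{marker }v)-m$.
> 2. Call $\mathrm{Link}(\sigma(t'),t)$, then $\mathrm{Link}(\text{marker }v,t')$.
>
> **Attach$(i,w)$.**
> 1. Let $v=(w+r(i))\bmod m$ and $t=\sigma(\text{marker }v)$. Fail if $t+m\ge2N$.
> 2. Call $\mathrm{Link}(\text{cell }i,t)$, then $\mathrm{Link}(\text{marker }v,t+m)$.

In Detach, $t'$ is the last used slot of the stack. If $t'\ne t$, the cell attached to $t'$ moves to $t$, which leaves its value unchanged and releases cell $i$. The marker then moves down to $t'$. If $t'=t$, the first link does nothing and the second releases cell $i$.

Attach gives cell $i$ the first unused slot and moves the marker up. Thus a write preserves the stack order and the values of all other cells.

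**Initialization.** To zero the RAM in line 1 of Algorithm 1, link each marker to the first slot of its stack, and then call Attach$(i,0)$ for every cell $i$. This takes $O(\nu)$ steps.

A discarded RAM needs no cleanup. The slots in use by a live RAM are linked only to one another, so breaking a leftover link never disturbs them.

**Claim 4.2.** *With high probability, a given update does not produce the first failure through a call to Attach.*

*Proof.* Fix $h$ and the coins of the dictionaries. This fixes the sequence of values written to the cells, since neither the table of Section 3 nor the control state depends on $r$.

Consider one of the $O(1)$ calls to Attach in the update. Let $w_i$ be the value of cell $i$ after this call, counting uninitialized cells as $0$. The call fails only if, for some $v$, at least $N/(2m)$ cells satisfy $w_i+r(i)\equiv v\pmod m$.

For each $v$, the number of such cells is a sum of $\kappa$-wise independent indicators with mean $N/(4m)=\Theta(\sqrt\nu)$. Lemma 2.3 and a union bound over $v$ give probability $O(\nu^{1/2-\kappa/4})$. ∎

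### 4.2 Key operations

An operation is given only $A$, $n$, and the hash functions. Tables with fewer than $n_0$ keys are scanned directly, and for them we take $L=A$ and let $\sigma$ be the identity. For larger tables we proceed as follows.

**Finding the RAM.** Whenever an index with $N=2^k$ becomes the old index, we call $\mathrm{Link}(0,k\bmod4)$. Slots $0,\dots,3$ lie outside all segments and are aligned modulo $4$. Hence
$$h(A[0])\equiv k\pmod 4.$$
By (1), $N$ is one of the four powers of two in $(n/32,n/2]$. So $n$ and $A[0]$ determine $N$. We can now read the old index, including the control state, by (2).

**Recovering the layouts.** Evaluating $\mathrm{pos}$ in the old index requires only RAM reads. Since $A[s]=L[\sigma(s)]$ and $\sigma$ is an involution, every slot $s$ satisfies
$$\sigma(s)=\mathrm{pos}(A[s]),\qquad L[s]=A[\sigma(s)]. \tag{3}$$
Between operations, we can therefore read any entry of $L$ or $\sigma$ in $O(1)$ worst-case time. There is no circularity, because (3) uses (2), and (2) uses only $A$ and the hash functions.

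**Queries.** Run the query of Algorithm 2, using (2) and (3).

**Insertions and deletions.** A whole update consists of $O(1)$ reads and assignments to $L$ and $\sigma$. This includes its steps of Algorithm 1, its RAM writes, and any change of epoch. Within an update, we read cell $i$ as $(\sigma(N+i)-r(i))\bmod m$.

We run the update without modifying $A$, recording its assignments in a log of constant size. A read consults the log first. If the entry is not there, it applies (3) to the unmodified array. If the update fails, we discard the log.

Otherwise, let $L'$ and $\sigma'$ be the resulting arrays. The key $L'[\sigma'(s)]$ can differ from $A[s]$ only if $s$ or $\sigma'(s)$ is a position assigned in the log. There are $O(1)$ such slots $s$, and we can list them because $\sigma'$ is an involution. We first compute all their new keys, and then write them to $A$, adding or removing the last slot as required.

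### 4.3 Putting the pieces together

*Proof of Theorem 4.1.* We maintain the following properties between operations whenever $n\ge n_0$:

- $A[s]=L[\sigma(s)]$ for every slot $s$.
- $L$ and the indexes are as in Section 3.
- Each RAM, as far as it has been initialized, is encoded in its segment in stack order.
- The link of slot $0$ identifies the old segment.

The insertion that brings the size to $n_0$ establishes these properties. If they hold before an operation, then (2) and (3) are valid, so the operation is simulated correctly in $O(1)$ time. Claim 3.2 and the discussion of Algorithm 3 show that a successful update preserves them. In particular, $A$ is always a permutation of the $n$ current keys, and nothing else is stored.

An update fails only if the table of Section 3 fails or a call to Attach fails. By the proof of Theorem 3.1 and by Claim 4.2, a given update is the first to fail with probability $O(n^{-c-1})$. For large enough $n_0$, this is at most $n^{-c}/4$, so the table is reliable. ∎

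Together with Lemma 2.1, this proves Theorem 1.1.

**Remark 4.3 (Removing the coins).** Coins are used only by the dictionaries and for voluntary rebuilds. Neither use is needed for an update preceded by only $\mathrm{poly}(n)$ operations. The dictionary of [DGMP92] can be run with $O(\log K)$ random bits (see [Kus22, Section 5]), which we can take from $O(1)$ values of a third hash function. All dictionaries can share these bits, since their requests do not depend on them. Without voluntary rebuilds, the proof of Lemma 2.1 gives $q_t\le t\,n^{-c}/2$, and we increase $c$ to absorb the factor $t$.
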